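\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title[Nine shifted cubes]{A short proof of Chow's theorem on nine shifted cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D75, 11P05, 11P55}
\keywords{Diophantine inequalities, Waring's problem, shifted cubes}

\begin{abstract}
Chow proved that if $s \ge 9$ and $\mu_1$ is irrational, then the gaps between
the numbers $(x_1-\mu_1)^3+\dots+(x_s-\mu_s)^3$, taken over integers
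$x_i>\mu_i$, tend to zero. We give a short proof, in which the only exponential
sum estimate quoted is Weyl's inequality. It needs no simultaneous rational
approximation, no asymptotic formula for Weyl sums and no singular integral,
and it does not use Freeman's minor arc bound.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Waring's problem has a counterpart over the reals, introduced by Chow
\cite{Cho2015}, in which the variables are shifted and the target is only
approximated. Fix real numbers $\mu_1,\dots,\mu_s$, the first of them
irrational, and fix a tolerance $\eta>0$. Write
\[
F(\bx)=(x_1-\mu_1)^3+\dots+(x_s-\mu_s)^3 .
\]
Our purpose is to give a simpler proof of the principal result
\cite[Theorem 1.1]{Cho2015}.

\begin{thm}[Chow]\label{Waring}
If $s\ge 9$, then for every sufficiently large real number $\tau$ the inequality
\begin{equation}\label{main}
|F(\bx)-\tau|<\eta
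\end{equation}
has a solution in integers $x_1>\mu_1,\dots,x_s>\mu_s$.
\end{thm}

The original proof, which is the only one we know of, involves three
dissections of the real line. The first yields a fourth moment estimate, in the
manner of Vaughan \cite{Vau1985}. The second isolates the points where a Weyl
sum is large. There Baker's results \cite[Theorem 5.1 and Lemma 4.4]{Bak1986}
supply simultaneous rational approximations and an asymptotic formula, and
bounds for complete sums and oscillatory integrals then give an $\eps$-free mean
value. The third is the dissection of Davenport and Heilbronn \cite{DH1946},
which calls for a singular integral and for Freeman's minor arc estimate
\cite[Lemmas 8 and 9]{Fre2003}. The work of Chow \cite{Cho2016} and Biggs
\cite{Big2018} on higher powers also rests on Freeman's method.

We keep two features of Chow's argument. We use seven long variables and two
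short ones, and on the classical minor arcs we combine Weyl's inequality with a
fourth moment. Three changes leave us with a single dissection.

First, the fourth moment is bounded by direct counting. We use Davenport's
method of diminishing ranges \cite{Dav1939}, which rests on Cauchy's inequality
and the divisor bound. The shift obstructs the divisor bound, but one rational
approximation removes it at an affordable cost. This reproves, for shifted
cubes, the estimate in \cite[Lemma 2.3]{Cho2015}.

Second, near a fraction $a/q$ we apply Weyl's inequality to blocks of length at
most $q$, so that it loses only a factor $q^\eps$. Gallagher's lemma
\cite{Gal1970} converts this into a bound for the integral over the arc. These
bounds are summable over all fractions. By dominated convergence we may
therefore treat one fixed fraction at a time, and the irrationality of $\mu_1$
is then easy to use.

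Third, we compare \eqref{main} with the same inequality for a tolerance of order
$\tau^{2/3}$, whose solutions can be found by inspection. No main term has to be
evaluated. Such comparisons between short and long averages are familiar in
multiplicative number theory (see \cite{MR2016}, for example), as is the use of
Gallagher's lemma on major arcs.

Section \ref{prelim} contains four lemmas, and Theorem \ref{Waring} is deduced
from them in \S\ref{War}.

Throughout, $P$ is a large real number and $Q=P^{4/5}$. Estimates containing
$\eps$ are asserted for every $\eps>0$. Constants implied by $\ll$, $\gg$ and $O$
depend at most on $\eps$ and $\eta$. We write $e(z)=e^{2\pi iz}$ and
$\sinc z=z^{-1}\sin z$, with $\sinc 0=1$. The length of an interval $I$ is
denoted by $|I|$.

\section{Preliminary estimates}
\label{prelim}

We quote three textbook facts from number theory. The divisor bound says that a
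nonzero integer $n$ has $O(|n|^\eps)$ divisors. Dirichlet's theorem
\cite[Lemma 2.1]{Vau1997} says that for $\alpha\in\bR$ and $X\ge1$ there are
coprime integers $a,q$ with $1\le q\le X$ and $|q\alpha-a|\le X^{-1}$. Weyl's
inequality \cite[Lemma 2.4]{Vau1997}, which we need for $k\in\{2,3\}$, says that
if $\phi(x)=\alpha x^k+\alpha_{k-1}x^{k-1}+\dots+\alpha_0$ has real coefficients
and
\begin{equation}\label{approx}
q\ge1,\qquad (a,q)=1,\qquad |\alpha-a/q|\le q^{-2},
\end{equation}
then a sum over any $n$ consecutive integers satisfies
\begin{equation}\label{Weyl}
\sum_x e(\phi(x))\ll n^{1+\eps}(q^{-1}+n^{-1}+qn^{-k})^{2^{1-k}}.
\end{equation}
The starting point of the sum is immaterial, since translating $x$ does not
change $\alpha$.

Both of our mean values will come from the following inequality of Gallagher
\cite[Lemma 1]{Gal1970}, whose proof we recall.

\begin{lemma}\label{Gallagher}
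Let $\lambda_1,\dots,\lambda_n$ be real numbers, not necessarily distinct, and
let $J$ be an interval with centre $\gamma$ and length $1/Y$. Then
\[
\int_J\Bigl|\sum_j e(\alpha\lambda_j)\Bigr|^2\dd\alpha
\le \frac{3}{Y^2}\int_\bR
\Bigl|\sum_{j:\,|\lambda_j-t|<Y/2}e(\gamma\lambda_j)\Bigr|^2\dd t .
\]
\end{lemma}

\begin{proof}
Denote the sum on the right by $\psi(t)$. Then
\[
\int_\bR\psi(t)e(\beta t)\dd t
=Y\sinc(\pi Y\beta)\sum_j e((\gamma+\beta)\lambda_j).
\]
Apply Plancherel's theorem, and note that $\sinc^2(\pi Y\beta)\ge4/\pi^2>1/3$
when $|\beta|\le 1/(2Y)$.
\end{proof}

Next comes the fourth moment. If $0\le\mu<1$ and $X$ is large, then by the mean
value theorem
\begin{equation}\label{spacing}
X^2|x-x'|\le|(x-\mu)^3-(x'-\mu)^3|\le12X^2|x-x'|
\qquad(X<x,x'\le2X).
\end{equation}

\begin{lemma}\label{fourth}
Let $u(x)=(x-\mu)^3$ and $v(y)=(y-\nu)^3$, where $0\le\mu,\nu<1$. For every
interval $J$ of length $1$, we have
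\[
\int_J\Bigl|\sum_{P<x\le2P}\ \sum_{Q<y\le2Q}e(\alpha u(x)+\alpha v(y))\Bigr|^2
\dd\alpha\ll PQ .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{Gallagher} with $Y=1$, and expand the square on its right hand
side. This shows that the integral is at most three times the number of integer
solutions of
\begin{equation}\label{count}
|u(x')-u(x)+v(y)-v(z)|<1,\qquad P<x,x'\le2P,\quad Q<y,z\le2Q .
\end{equation}
If $x'=x$ then $y=z$, by \eqref{spacing}, and there are $O(PQ)$ such solutions.
By symmetry it is enough to bound the number $T$ of solutions with $h=x'-x>0$.
For these \eqref{spacing} gives $hP^2\le8Q^3+1$, so $h\le H$, where
$H=9P^{2/5}$.

Let $\rho(h,z)$ count the solutions $(x,y)$ with given $h>0$ and $z$. Then
$\sum\rho(h,z)^2$ counts pairs of solutions $(x_1,y_1)$, $(x_2,y_2)$ sharing the
values of $h$ and $z$. If $x_1=x_2$ then $y_1=y_2$, by \eqref{spacing}, so there
are exactly $T$ pairs of this kind. Writing $U$ for the number of pairs with
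$x_1\ne x_2$, we obtain from Cauchy's inequality that
\begin{equation}\label{Cauchy}
T^2\ll HQ(T+U).
\end{equation}
For a pair counted by $U$, subtracting the two instances of \eqref{count} gives
\begin{equation}\label{diff}
|3h(x_1-x_2)(x_1+x_2+h-2\mu)+v(y_1)-v(y_2)|<2 .
\end{equation}
By Dirichlet's theorem, we can fix integers $b,d$ with $1\le d\le P^{7/10}$ and
$|2d\mu-b|\le P^{-7/10}$. Consider the integer
\[
n=3h(x_1-x_2)\bigl(d(x_1+x_2+h)-b\bigr).
\]
Its last factor is positive, because $|b|\le3d$, and so $0<|n|\le P^4$.
Multiplying \eqref{diff} by $d$, we find that
\[
|n+d(v(y_1)-v(y_2))|<2d+3HP\cdot P^{-7/10}\ll P^{7/10}.
\]
Thus each of the $O(Q^2)$ choices of $y_1,y_2$ allows $O(P^{7/10})$ values of
$n$. By the divisor bound, each $n$ arises from $O(P^\eps)$ triples
$(h,x_1-x_2,x_1+x_2)$. After that, \eqref{spacing} and \eqref{count} leave at
most one value of $z$. Hence $U\ll Q^2P^{7/10+\eps}$. Now \eqref{Cauchy} becomes
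$T^2\ll HQT+P^{7/2+\eps}$, whence
\[
T\ll HQ+P^{7/4+\eps}\ll P^{9/5}=PQ
\]
on taking $\eps$ small.
\end{proof}

On the major arcs we cannot afford a factor $P^\eps$. It is avoided by the
standard device of cutting the sum into short blocks.

\begin{lemma}\label{blocks}
Let $k\in\{2,3\}$, let $\phi(x)=\alpha x^k+\dots+\alpha_0$ have real
coefficients, and assume \eqref{approx}. If $q^{1/(k-1)}\le B\le q$ and
$N\ge B$, then
\[
\sum_{x\in I}e(\phi(x))\ll NB^{\eps-1/4}
\]
for every interval $I$ with $|I|\le N$.
\end{lemma}

\begin{proof}
Split the sum into $O(N/B)$ blocks of at most $B$ consecutive integers. The right
hand side of \eqref{Weyl} increases with $n$, because $k2^{1-k}\le1$. At $n=B$
each of the three terms in the bracket is at most $B^{-1}$. So each block
contributes $O(B^{3/4+\eps})$.
\end{proof}

The irrationality of $\mu_1$ enters only through the next lemma, which is a case
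of Weyl's equidistribution theorem.

\begin{lemma}\label{irrational}
Fix an irrational number $\mu$ and integers $a\ne0$ and $q\ge1$. Then
\[
\sup_{|I|\le N}\Bigl|\sum_{x\in I}e(a(x-\mu)^3/q)\Bigr|=o(N)
\qquad(N\to\infty).
\]
\end{lemma}

\begin{proof}
It is enough to treat the integers $x=qy+r$ in one residue class. We have
\[
a(x-\mu)^3/q=aq^2y^3+3aq(r-\mu)y^2+3a(r-\mu)^2y+a(r-\mu)^3/q .
\]
The first term is an integer and may be discarded. What remains is a quadratic
in $y$ whose leading coefficient is irrational, and therefore lies within
$B^{-2}$ of a reduced fraction with denominator $B$ for arbitrarily large $B$.
For each such $B$, Lemma \ref{blocks} with $k=2$ bounds the sum over $y$ by
$O(NB^{-1/5})$ as soon as $N\ge B$. Let $N\to\infty$, and then let $B\to\infty$.
\end{proof}

\section{The Waring-type theorem}
\label{War}

We turn to Theorem \ref{Waring}. Any variables beyond the ninth can be given
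fixed admissible values and absorbed into $\tau$, and each $x_i$ can be
translated by an integer. So we suppose that $s=9$ and that $0\le\mu_i<1$ for
all $i$. Write $\tau=10P^3$, let $X_1=\dots=X_7=P$ and $X_8=X_9=Q$, and set
\[
g_i(\alpha)=\sum_{X_i<x\le2X_i}e(\alpha(x-\mu_i)^3),
\qquad G(\alpha)=g_1(\alpha)\cdots g_9(\alpha).
\]
For $Y>0$, define the weighted count
\[
R(Y)=\frac1Y\sum_{\bx}\max\Bigl(0,\,1-\frac{|F(\bx)-\tau|}{Y}\Bigr),
\]
where the sum is over $X_i<x_i\le2X_i$ $(1\le i\le9)$. The theorem will follow
once we know that $R(\eta)>0$. We start with a much larger tolerance.

\begin{lemma}\label{wide}
We have $R(12P^2)\gg P^4Q^2$.
\end{lemma}

\begin{proof}
Choose integers $x_2,\dots,x_7\in(P,1.1P]$ and $x_8,x_9\in(Q,2Q]$, which can be
done in $\gg P^6Q^2$ ways. Since $6\times1.1^3<8$, we have
\[
2P^3<\tau-\sum_{i=2}^9(x_i-\mu_i)^3<5P^3 .
\]
As $x_1$ runs through $(P,2P]$, the value of $(x_1-\mu_1)^3$ climbs from below
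$2P^3$ to above $5P^3$, and by \eqref{spacing} its steps are at most $12P^2$.
Hence some $x_1$ gives $|F(\bx)-\tau|\le6P^2$, and this $\bx$ contributes at
least $(24P^2)^{-1}$ to $R(12P^2)$.
\end{proof}

To compare the two counts we use the Fourier transform of the Fej\'er kernel,
\[
\frac1Y\max\Bigl(0,\,1-\frac{|t|}Y\Bigr)
=\int_\bR e(\alpha t)\sinc^2(\pi Y\alpha)\dd\alpha ,
\]
as in \cite{DH1946}. Taking $t=F(\bx)-\tau$ and summing over $\bx$, we obtain
\begin{equation}\label{compare}
|R(\eta)-R(12P^2)|\le\int_\bR|G(\alpha)|W(\alpha)\dd\alpha,
\end{equation}
where $W(\alpha)=|\sinc^2(\pi\eta\alpha)-\sinc^2(12\pi P^2\alpha)|$. Since
$\sinc^2z\ll(1+z^2)^{-1}$ and $1-\sinc^2z\ll z^2$, we have
\begin{equation}\label{Wbounds}
W(\alpha)\ll(1+\alpha^2)^{-1}
\qquad\text{and}\qquad W(\alpha)\ll P^4\alpha^2 .
\end{equation}

Put $L=\log P$. For coprime integers $a,q$ with $1\le q\le P/L$, define the
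major arc
\[
\fM(q,a)=\{\alpha\in\bR:|q\alpha-a|\le(LP^2)^{-1}\}.
\]
Let $\fM$ be the union of these arcs, and let $\fm=\bR\setminus\fM$.

\begin{lemma}\label{minor}
We have $\int_\fm|G(\alpha)|W(\alpha)\dd\alpha=o(P^4Q^2)$.
\end{lemma}

\begin{proof}
Let $\alpha\in\fm$. Dirichlet's theorem with $X=LP^2$ provides $a,q$ satisfying
\eqref{approx}, and $P/L<q\le LP^2$ because $\alpha\notin\fM$. So \eqref{Weyl}
gives $g_i(\alpha)\ll P^{3/4+\eps}$ for $3\le i\le7$. For any interval $J$ of
length $1$, Cauchy's inequality and Lemma \ref{fourth} now yield
\[
\int_{J\cap\fm}|G|\dd\alpha
\ll P^{15/4+\eps}\Bigl(\int_J|g_1g_8|^2\dd\alpha\Bigr)^{1/2}
\Bigl(\int_J|g_2g_9|^2\dd\alpha\Bigr)^{1/2}
\ll P^{19/4+\eps}Q .
\]
The right hand side equals $P^{\eps-1/20}P^4Q^2$. Sum over $J=[m,m+1]$ with
$m\in\bZ$, using the first bound in \eqref{Wbounds}.
\end{proof}

\begin{lemma}\label{major}
We have $\int_\fM|G(\alpha)|W(\alpha)\dd\alpha=o(P^4Q^2)$.
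\end{lemma}

\begin{proof}
For each reduced fraction $a/q$, put
\[
E_P(q,a)=\frac1{P^4Q^2}\int_{\fM(q,a)}|G(\alpha)|W(\alpha)\dd\alpha
\]
if $q\le P/L$, and $E_P(q,a)=0$ otherwise. It suffices to show that the sum of
these numbers tends to zero as $P\to\infty$.

Suppose that $q\le P/L$. Then \eqref{approx} holds throughout $\fM(q,a)$. We
apply Lemma \ref{blocks} with $k=3$, taking $B=q\le P$ for the long sums and
$B=q^{4/5}\le Q$ for the short ones. On $\fM(q,a)$ this gives
\begin{equation}\label{seven}
g_3(\alpha)\cdots g_9(\alpha)
\ll q^\eps(Pq^{-1/4})^5(Qq^{-1/5})^2=P^5Q^2q^{\eps-33/20}.
\end{equation}

The two remaining sums are estimated in mean square. For $i=1,2$, let
\[
\sigma_i=\frac1{qL}\sup_{|I|\le qL}
\Bigl|\sum_{x\in I}e(a(x-\mu_i)^3/q)\Bigr| .
\]
The arc $\fM(q,a)$ has centre $a/q$ and length $1/Y$, where $Y=qLP^2/2\le P^3$.
By monotonicity and \eqref{spacing}, the conditions $P<x\le2P$ and
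$|(x-\mu_i)^3-t|<Y/2$ define an interval of length at most $qL$. This interval
is empty unless $|t|\le9P^3$. Lemma \ref{Gallagher} therefore gives
\[
\int_{\fM(q,a)}|g_i(\alpha)|^2\dd\alpha
\ll Y^{-2}P^3(qL\sigma_i)^2\ll P^{-1}\sigma_i^2\qquad(i=1,2).
\]
By \eqref{seven} and Cauchy's inequality, we conclude that
\begin{equation}\label{onearc}
E_P(q,a)\ll\sigma_1\sigma_2\,q^{\eps-33/20}
\sup_{\alpha\in\fM(q,a)}W(\alpha).
\end{equation}

Lemma \ref{blocks}, with $B=q$ and $N=qL$, shows that
$\sigma_i\ll q^{\eps-1/4}$. As $33/20+1/2>21/10$, it follows from
\eqref{Wbounds} and \eqref{onearc} that
\[
E_P(q,a)\ll q^{-21/10}(1+a^2/q^2)^{-1}.
\]
This majorant does not depend on $P$, and it is summable:
\[
\sum_{q\ge1}\sum_{a\in\bZ}q^{-21/10}(1+a^2/q^2)^{-1}
\ll\sum_{q\ge1}q^{-11/10}<\infty .
\]
By dominated convergence, we need only check that $E_P(q,a)\to0$ for each fixed
fraction $a/q$. Every factor on the right of \eqref{onearc} is bounded. If
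$a\ne0$ then $\sigma_1\to0$ by Lemma \ref{irrational}, since $\mu_1$ is
irrational and $qL\to\infty$. If $a=0$ then $q=1$, and the second bound in
\eqref{Wbounds} gives $W(\alpha)\ll L^{-2}$ on $\fM(1,0)$. In both cases
$E_P(q,a)\to0$.
\end{proof}

Inserting Lemmas \ref{minor} and \ref{major} into \eqref{compare}, and using
Lemma \ref{wide}, we arrive at
\[
R(\eta)=R(12P^2)+o(P^4Q^2)\gg P^4Q^2 .
\]
So for all sufficiently large $\tau$ the inequality \eqref{main} has an integer
solution with $x_i>X_i>\mu_i$ for every $i$. This proves Theorem \ref{Waring}.

\end{document}
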